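# Sensitivity of chemical reaction networks: child selections and transitivity by basis exchange

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brehm and Fiedler have determined, from the structure of a multimolecular reaction network alone, which steady-state fluxes and concentrations respond to the change of one reaction rate. Their main results are criteria in terms of child selections, the transitivity of influence, and the resulting influence graph. We give a short proof of all these results, under the original hypotheses. The proof uses the Steinitz exchange step and a single comparison of coefficients. It evaluates no determinant, and it neither computes nor differentiates an inverse matrix.

## 1 Introduction

The reactions of a metabolic network are usually much better known than their kinetics. If an experiment changes the rate of one reaction, we would therefore like to predict from the network alone which steady-state fluxes and concentrations will move. When a change of reaction $j^*$ moves the flux or concentration $\beta$, we say that $j^*$ *influences* $\beta$ and write $j^*\leadsto\beta$. The central structural fact about this relation is its *transitivity*: for any reaction $j$,

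$$j^*\leadsto j\leadsto\beta\quad\text{implies}\quad j^*\leadsto\beta. \tag{1.1}$$

It allows all responses of a network to be recorded in one acyclic graph.

Mochizuki and Fiedler [MF15] observed such hierarchies in examples. Transitivity was proved for monomolecular networks in [FM15], and refined by Vassena and Matano [VM17]. The multimolecular case is due to Brehm and Fiedler [BF18]. The five theorems in their section 2 are the subject of this paper.

The proof in [BF18] combines two separate methods. The criteria for regularity and influence come from an explicit block inverse, Cramer's rule, and four signed Cauchy–Binet expansions. Transitivity comes from differentiating that inverse with respect to one matrix entry. Vassena [Vas19, Vas20] has developed the determinant expansions further. Hirono, Gupta and Khammash [HGK23] return to transitivity in their study of the buffering structures of [OM16]. Recently Kuhrs, Telek and Vassena [KTV26] have described influence through Murota's layered mixed matrices [Mur09]. Their lemma 2.15 is the differentiation argument of [BF18], and it is the shortest earlier proof of transitivity known to us.

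We replace both methods by one observation, lemma 4.1. A generic combination of some vectors lies in a subspace, defined without its coefficients, only if each of those vectors does. This principle is classical in the theory of generic matrices and independent transversals; see [Rad42, Edm67, Lov77, Mur09]. We claim neither the principle nor the theorems as new. Our contribution is the proof, in particular the exchange step which makes the principle yield transitivity. Only elementary linear algebra is assumed.

We now fix the setting, which is that of [BF18]. Let $\mathcal M$ and $\mathcal E$ be disjoint finite sets of metabolites and reactions. Reaction $j$ has input and output vectors $y^j,\bar y^j\in\mathbb R^{\mathcal M}$. The *stoichiometric matrix* $S$ has columns $S^j=\bar y^j-y^j$. If $y^j_m\ne0$, we write $m\vdash j$ and call $j$ a *child* of $m$. The concentrations obey

$$\dot x=S\,r(x), \tag{1.2}$$

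where the rate $r_j$ depends only on the $x_m$ with $m\vdash j$. At a given steady state, let $R=(r_{jm})$ be the matrix of partial derivatives $\partial r_j/\partial x_m$. Thus $r_{jm}=0$ unless $m\vdash j$.

Let $e_\alpha$ denote unit vectors, padded with zeros as needed. The first-order response $(\Phi,\delta x)$ of fluxes and concentrations to a rate change of $j^*$ satisfies $\Phi=e_{j^*}+R\,\delta x$ and $S\Phi=0$. The response to an external feed of a metabolite $m^*$ satisfies $\Phi=R\,\delta x$ and $S\Phi+e_{m^*}=0$. For $\alpha=j^*$ or $\alpha=m^*$, the response $z^\alpha=(\Phi,\delta x)$ therefore solves

$$Bz^\alpha=-e_\alpha,\qquad B=\begin{pmatrix}-\mathrm{id}_{\mathcal E}&R\\ S&0\end{pmatrix}. \tag{1.3}$$

The $r_{jm}$ with $m\vdash j$ are treated as independent indeterminates, and we work over the field $\mathbb F$ of real rational functions in them. "Algebraically nonzero" in [BF18] means nonzero in $\mathbb F$.

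The network is *regular* if $\det(SR)\ne0$. The kernel of $B$ consists of the pairs $(R\,\delta x,\delta x)$ with $SR\,\delta x=0$, so regularity is equivalent to invertibility of $B$. For a regular network and $\alpha,\beta\in\mathcal E\cup\mathcal M$, we define

$$\alpha\leadsto\beta\iff z^\alpha_\beta\ne0,\qquad I(\alpha)=\{\beta\mid\alpha\leadsto\beta\}. \tag{1.4}$$

Section 2 states the theorems, and section 3 illustrates the argument on a small network. Section 4 proves the key lemma. From it we derive the child selection criteria in section 5 and, independently of these, transitivity in section 6. We compare the proofs in section 7.

## 2 Main results

The following five theorems are those of [BF18, section 2], in the same order.

A *child selection* on $\mathcal N\subseteq\mathcal M$ is an injective map $J:\mathcal N\to\mathcal E$ with $m\vdash J(m)$ for all $m\in\mathcal N$. Unless stated otherwise, $\mathcal N=\mathcal M$. A set $T\subseteq\mathcal E$ *selects an $S$-basis* if the columns $S^j$, $j\in T$, form a basis of $\mathbb R^{\mathcal M}$. We need not list the standing assumption $\operatorname{rank}S=|\mathcal M|$ of [BF18], because each side of the first equivalence implies it.

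**Theorem 2.1.** *The network is regular if and only if $J(\mathcal M)$ selects an $S$-basis for some child selection $J$.*

The next two theorems decide which fluxes and which concentrations respond to a reaction $j^*$.

**Theorem 2.2.** *Let the network be regular.*

*(i) We have $j^*\leadsto j^*$ if and only if, for some child selection $J$ with $j^*\notin J(\mathcal M)$, the set $J(\mathcal M)$ selects an $S$-basis.*

*(ii) For a reaction $j'\ne j^*$, we have $j^*\leadsto j'$ if and only if, for some child selection $J$ with $j^*\notin J(\mathcal M)$ and $j'\in J(\mathcal M)$, the set $(\{j^*\}\cup J(\mathcal M))\smallsetminus\{j'\}$ selects an $S$-basis.*

**Theorem 2.3.** *Let the network be regular, and let $m'\in\mathcal M$. Then $j^*\leadsto m'$ if and only if, for some child selection $J$ on $\mathcal M\smallsetminus\{m'\}$ which omits the value $j^*$, the set $\{j^*\}\cup J(\mathcal M\smallsetminus\{m'\})$ selects an $S$-basis.*

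The central result contains (1.1).

**Theorem 2.4.** *Let the network be regular. Let $\alpha,\beta\in\mathcal E\cup\mathcal M$, $m\in\mathcal M$ and $j\in\mathcal E$.*

*(i) If $\alpha\leadsto m\vdash j\leadsto\beta$, then $\alpha\leadsto\beta$.*

*(ii) If $\alpha\leadsto j\leadsto\beta$, then $\alpha\leadsto\beta$.*

By (ii), the relation "$j_1=j_2$ or $j_1\leadsto j_2$" is a preorder on $\mathcal E$. Its equivalence classes $\varphi$ are partially ordered, and we place influencing classes above influenced ones. The *influence graph* $\mathcal F$ is the Hasse diagram of this order, with arrows pointing downward. Each vertex $\varphi$ is annotated with its set $\mathcal M^d(\varphi)$ of *directly influenced* metabolites. These are the $m'$ such that, for $j\in\varphi$, we have $j\leadsto m'$ but no chain $j\leadsto j'\leadsto m'$ with $j'\in\mathcal E\smallsetminus\varphi$. By (ii) again, the choice of $j\in\varphi$ does not matter. A one-element class is marked if its reaction influences itself.

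**Theorem 2.5.** *Let the network be regular, and let $\varphi^*$ be the class of $j^*$.*

*(i) A reaction $j'\ne j^*$ is influenced by $j^*$ if and only if its class equals $\varphi^*$ or is reached from $\varphi^*$ by a directed path in $\mathcal F$. The reaction $j^*$ influences itself unless $\varphi^*$ is an unmarked one-element class.*

*(ii) A metabolite $m'$ is influenced by $j^*$ if and only if either $m'\in\mathcal M^d(\varphi^*)$, or else $m'\in\mathcal M^d(\varphi')$ for a class $\varphi'\ne\varphi^*$ reached from $\varphi^*$ by a directed path.*

## 3 A theoretical example

Consider two metabolites $X,Y$ and four reactions

$$1:\ 0\to X,\qquad 2:\ 0\to Y,\qquad 3:\ X\to0,\qquad 4:\ X+Y\to0. \tag{3.1}$$

The only child selection is $J(X)=3$, $J(Y)=4$, and it selects an $S$-basis. The two metabolite columns of $B$ are

$$b_X=r_{3X}e_3+r_{4X}e_4,\qquad b_Y=r_{4Y}e_4. \tag{3.2}$$

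By (1.3), the set $I(\alpha)$ lists the columns of $B$ needed to express $e_\alpha$. Hence $I(4)=\{Y\}$ and $I(3)=\{X,Y\}$. The chain $3\leadsto X\vdash4\leadsto Y$ is an instance of theorem 2.4(i), although reaction $3$ does not influence the flux of reaction $4$.

The reason for $I(4)\subseteq I(3)$ can be seen without computing $I(4)$. Since $3\leadsto X$, we may exchange $b_X$ for $e_3$:

$$\operatorname{span}\{b_X,b_Y\}=\operatorname{span}\{e_3,b_Y\}. \tag{3.3}$$

The right side does not mention $r_{3X}$ or $r_{4X}$. Yet it contains $r_{3X}e_3+r_{4X}e_4$, so it must contain $e_4$. The columns which express $e_3$ therefore suffice to express $e_4$. The general proof is the same.

## 4 Generic columns

Let $V=\mathbb F^{\mathcal E\cup\mathcal M}$. The columns of $B$ are

$$b_j=-e_j+S^j\quad(j\in\mathcal E),\qquad b_m=\sum_{j:\,m\vdash j}r_{jm}\,e_j\quad(m\in\mathcal M), \tag{4.1}$$

where $S^j$ occupies the $\mathcal M$-coordinates. The network is regular exactly when these columns form a basis of $V$. In that case (1.3) is the unique expansion of $e_\alpha$ in this basis:

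$$e_\alpha=-\sum_{\beta\in I(\alpha)}z^\alpha_\beta\,b_\beta. \tag{4.2}$$

Fix a metabolite $m$. Let $\mathbb F_m\subseteq\mathbb F$ be the subfield generated by $\mathbb R$ and the $r_{jn}$ with $n\ne m$. Call a subspace of $V$ *$m$-free* if it is spanned by vectors with entries in $\mathbb F_m$. All real vectors, and all columns of $B$ other than $b_m$, have such entries.

**Lemma 4.1.** *An $m$-free subspace $U$ contains $b_m$ if and only if it contains $e_j$ for every child $j$ of $m$.*

**Proof.** By Gaussian elimination, $U$ is the solution set of linear equations $\ell(v)=0$ with coefficients in $\mathbb F_m$. For each such $\ell$,

$$\ell(b_m)=\sum_{j:\,m\vdash j}r_{jm}\,\ell(e_j),\qquad \ell(e_j)\in\mathbb F_m. \tag{4.3}$$

These $r_{jm}$ are linearly independent over $\mathbb F_m$. So the sum vanishes if and only if all its coefficients $\ell(e_j)$ vanish. ∎

## 5 Proofs of theorems 2.1–2.3

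We first replace the columns $b_m$ by unit vectors, and then decide when the resulting real vectors form a basis. Families of vectors are counted with repetitions.

**Lemma 5.1.** *Let $C$ be a family of real vectors in $V$, and let $\mathcal N\subseteq\mathcal M$. Then $C$ and $(b_m)_{m\in\mathcal N}$ together form a basis of $V$ if and only if $C$ and $(e_{J(m)})_{m\in\mathcal N}$ do, for some choice of children $J(m)$ of the metabolites $m\in\mathcal N$.*

**Proof.** For empty $\mathcal N$ there is nothing to show. Otherwise pick $m\in\mathcal N$. The members of the family other than $b_m$ span an $m$-free subspace $U$. By lemma 4.1, we have $b_m\notin U$ if and only if $e_j\notin U$ for some child $j$ of $m$. Hence $b_m$ completes the other members to a basis if and only if some such $e_j$ does. Include that $e_j$ in $C$ and use induction on $|\mathcal N|$. ∎

**Lemma 5.2.** *Let $T,A\subseteq\mathcal E$. Then $(e_j)_{j\in T}$ and $(b_j)_{j\in A}$ together form a basis of $V$ if and only if $T\cup A=\mathcal E$ and $T\cap A$ selects an $S$-basis.*

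**Proof.** If a reaction $j$ lies outside $T\cup A$, coordinate $j$ vanishes on the whole family. So assume $T\cup A=\mathcal E$. For $j\in T\cap A$, replace $b_j$ by $b_j+e_j=S^j\in\mathbb F^{\mathcal M}$. The remaining members have $\mathcal E$-components $\pm e_j$, one for each reaction, and so form a basis of a complement of $\mathbb F^{\mathcal M}$. The family is therefore a basis exactly when the $S^j$, $j\in T\cap A$, form a basis of $\mathbb F^{\mathcal M}$. Since these vectors are real, we may replace $\mathbb F$ by $\mathbb R$. ∎

**Proof of theorems 2.1–2.3.** Regularity says that the columns of $B$ form a basis. By (4.2) and Steinitz exchange, $j^*\leadsto\beta$ says that they still do after $b_\beta$ is replaced by $e_{j^*}$.

In each case, apply lemma 5.1 to all metabolite columns which are present. No vector occurs twice in a basis. We may therefore restrict to injective $J$ which, in the influence cases, omit the value $j^*$. The resulting families are those of lemma 5.2, with the following data.

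| assertion | domain of $J$ | $T$ | $A$ |
|---|---|---|---|
| regularity | $\mathcal M$ | $J(\mathcal M)$ | $\mathcal E$ |
| $j^*\leadsto j'$ | $\mathcal M$ | $\{j^*\}\cup J(\mathcal M)$ | $\mathcal E\smallsetminus\{j'\}$ |
| $j^*\leadsto m'$ | $\mathcal M\smallsetminus\{m'\}$ | $\{j^*\}\cup J(\mathcal M\smallsetminus\{m'\})$ | $\mathcal E$ |

In the first and last rows, lemma 5.2 requires that $T$ select an $S$-basis. This proves theorems 2.1 and 2.3. In the middle row it requires that $j'\in T$ and that $T\smallsetminus\{j'\}$ select an $S$-basis. The cases $j'=j^*$ and $j'\in J(\mathcal M)$ are parts (i) and (ii) of theorem 2.2. ∎

## 6 Transitivity

This section uses only (1.3), (4.2) and lemma 4.1.

**Proof of theorem 2.4.** (i) Let $\alpha\leadsto m\vdash j$, and put

$$U=\operatorname{span}\{b_\gamma\mid\gamma\in I(\alpha)\}. \tag{6.1}$$

The column $b_m$ occurs in (4.2) with nonzero coefficient, so we may exchange it for $e_\alpha$ in this spanning set. Thus $U$ is $m$-free. Since $b_m\in U$, lemma 4.1 gives $e_j\in U$. By uniqueness of the expansion of $e_j$, this means $I(j)\subseteq I(\alpha)$.

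(ii) We may assume $\alpha\ne j$. Row $j$ of (1.3) then reads $z^\alpha_j=\sum_{m\vdash j}r_{jm}z^\alpha_m$. Hence $\alpha\leadsto j$ implies $\alpha\leadsto m\vdash j$ for some $m$, and (i) applies. ∎

The reduction of (ii) to (i) is taken from [BF18]. So is the following formal deduction of the influence graph.

**Proof of theorem 2.5.** A finite partial order is the reachability relation of its Hasse diagram. If $\varphi^*$ contains some $j\ne j^*$, then $j^*\leadsto j\leadsto j^*$, and so $j^*\leadsto j^*$. For one-element classes, self-influence is recorded by the mark. This proves (i).

For (ii), fix $m'$. By theorem 2.4(ii), the classes which influence $m'$ form an upward closed set. By definition, its minimal elements are the classes $\varphi$ with $m'\in\mathcal M^d(\varphi)$. A class $\varphi^*$ belongs to this finite set exactly when it either is a minimal element or lies strictly above one. ∎

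## 7 Conclusions and discussion

The main results of [BF18] all follow from lemma 4.1. For the child selection criteria, the lemma trades each generic column for one of its children. This removes the block inversion, Cramer's rule, the Cauchy–Binet expansions and their signs. For transitivity, the lemma places all children of an influenced metabolite in the space (6.1).

The earlier proof of transitivity rests on the identity

$$\partial_{r_{jm}}z^\alpha_\beta=z^j_\beta\,z^\alpha_m, \tag{7.1}$$

which is itself brief to derive. For theorem 2.4 alone, our gain is that no such formula has to be found or checked: one exchange in a spanning set suffices. It also makes transitivity and child selections two uses of the same fact. We do not deduce transitivity from the criteria of theorems 2.2 and 2.3, which [BF18] had also attempted.

The argument asks less of the rates than (7.1) does, since no entry of $R$ has to be varied on its own. Genericity enters only after (4.3). All five theorems therefore hold, with the same proofs, over any extension field of $\mathbb R$ in which the entries $r_{jm}$, $m\vdash j$, of each column are *linearly* independent over the field generated by $\mathbb R$ and the other columns. For example, number the reactions $1,2,\dots$ and take $r_{jm}=(t_m)^j$ for $m\vdash j$, with just one indeterminate $t_m$ per metabolite.

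The proof also shows why the intermediate agent in (1.1) is a reaction. From $\alpha\leadsto m$ we obtain $e_j\in U$ for the children $j$ of $m$, but nothing about $e_m$. Indeed, transitivity through a metabolite fails in general [Vas20].

Finally, our argument only separates zero from nonzero responses. This is all that theorems 2.1–2.5 assert. For signs and values, the determinant formulas of [BF18, Vas19, Vas20] carry additional information.
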